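\documentclass[twocolumn,pre,10pt,aps,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\op}{{\rm op}}

\begin{document}
\title{Eigenstate thermalization in Anderson insulator chains\\ with generic two-body interaction at arbitrary disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization by Krajewski \emph{et al.} [arXiv:2306.14613] suggests that an Anderson insulator chain becomes ergodic at any disorder $W$, provided that the strength $V$ of a pair-hopping interaction is comparable to $W$. Here we prove a statement of this type in the thermodynamic limit, with no threshold on $V$. For a generic translation-invariant, number-conserving two-body interaction with finite Hilbert-Schmidt norm per site, all local observables obey the weak eigenstate thermalization hypothesis (ETH) at every $W$ and every $V\neq0$. Generic means a dense $G_\delta$ set. The result also holds within the class of pair-hopping interactions, whose energy density is a bounded operator. These generic interactions have unbounded range. For an explicit sequence of finite-range interactions, which starts with the model of Krajewski \emph{et al.}, we prove that the violation of the ETH tends to zero, uniformly on the line $V=W$ and at all larger $V$.
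\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about ergodicity in disordered matter comes from chains of spinless fermions with the Hamiltonian
\begin{equation}\label{H}
H=H_0(W)+H'(V).
\end{equation}
Here $H_0$ is an Anderson insulator with disorder $W$, and $H'$ is a two-body interaction of strength $V$. The usual choice of $H'$ couples neighboring densities and gives the random-field XXZ chain, the standard model of many-body localization (MBL)~\cite{basko,oganesyan,pal}.

Numerical estimates of the disorder needed for MBL drift with the system size, and their interpretation is disputed~\cite{suntajs,sels,morningstar}. On the localized side, mathematics has partly filled this gap. MBL is proved for several chains with weak short-range couplings under an assumption on level spacings~\cite{imbrie,deroeck,borgnia}, and without that assumption for chains with very weak links~\cite{borgnia}. The ergodic side is less developed, since there is no general proof of the eigenstate thermalization hypothesis (ETH)~\cite{deutsch,srednicki,huveneers}. The known proofs of its weak form for lattice systems~\cite{biroli,mori} use translation invariance, which disorder removes. Long-range interactions are expected to destroy MBL~\cite{burin,yao}, but the arguments rest on counting resonances.

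A further complication is that a very strong density-density interaction seems to restore localization~\cite{deluca,barlev}. Krajewski, Vidmar, Bon\v ca, and Mierzejewski observed that most of this interaction commutes with $H_0$, so that the remaining \emph{true perturbation} is small~\cite{prl}. In Ref.~\cite{source} they replaced it by pair hopping, which does not have this defect. Their data for up to 18 sites indicate ergodicity along the line $V=W$, and hence no reentrant localization. They left the regime $V\ll W$ undecided.

In this work, we allow the pairs to have an arbitrary size and treat the thermodynamic limit rigorously. Our main result is that a generic two-body interaction gives the weak ETH at all $W$ and all $V\neq0$. The interaction is deterministic and translation invariant, and one and the same interaction works for all parameters. It can be chosen arbitrarily close to the XXZ interaction, to the interactions of Ref.~\cite{source}, or to zero. For finite range we obtain the ETH up to an arbitrarily small error. We are not aware of an earlier proof of either statement. We do not settle the particular four-site models of Ref.~\cite{source}.

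Several ideas in the proof are borrowed. Spreading an interaction over $K$ channels with amplitudes $K^{-1/2}$ is the scaling of the limit of high dimensions~\cite{metzner}. The resulting cubic self-energy is familiar from the Sachdev-Ye-Kitaev model~\cite{sachdev} and its translation-invariant~\cite{chowdhury} and nonrandom~\cite{witten,prakash} versions. The closest of these is the cavity derivation for deterministic hypergraphs in Ref.~\cite{prakash}. Comparing incoming and outgoing bath fields is the idea of input-output theory~\cite{gardiner}, and the category argument follows Halmos and Simon~\cite{halmos,simon}. What we add is a control of the large-$K$ limit in real time, on top of an arbitrary disordered interacting chain, and a positivity argument that excludes conserved quantities without solving any self-consistent equation.

Section~\ref{models} defines the interactions and their norms. Section~\ref{results} states and proves the results, and Sec.~\ref{discussion} discusses their scope.

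\section{Models and the strength of the perturbation}\label{models}

We place $L/2$ fermions on a ring with sites $-L/2\le j<L/2$, so that the number of states is $Z=\binom{L}{L/2}$. The noninteracting part is
\begin{equation}
H_0=\frac{t_h}{2}\sum_j(c^\dagger_{j+1}c_j+{\rm H.c.})+\sum_j\epsilon_j\Big(n_j-\frac12\Big).
\end{equation}
The $\epsilon_j$ are independent and uniform in $[-W,W]$, all rings use the same infinite sequence, and $\EE$ is the disorder average.

Let $\tau$ be the normalized trace over the whole Fock space. We use the Hilbert-Schmidt product $\langle X,Y\rangle=\tau(X^\dagger Y)$, its norm $\|X\|$, and the operator norm $\|X\|_\op$. We also write $\|X\|_L^2={\rm Tr}(X^\dagger X)/Z$, where Tr runs over the half-filled states. Ordered products of distinct Majorana operators $c_j+c_j^\dagger$ and $i(c_j^\dagger-c_j)$ are called monomials and denoted by $\gamma_S$. They form an orthonormal basis. The degree of $\gamma_S$ is the number $|S|$ of its factors.

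The interaction is
\begin{equation}
H'=V\sum_j h(j),
\end{equation}
where $h(j)$ is the translate of a density $h$. We call $h$ \emph{two-body} if it is Hermitian, conserves the particle number, has $\|h\|<\infty$, and consists of monomials of degree four whose leftmost site is $0$. Such densities form a real Hilbert space $\mathfrak H$. On a ring we drop the monomials of diameter $L/2$ or more. A density has finite range if it contains finitely many monomials. Examples are $(n_0-\frac12)(n_1-\frac12)$ and both pair-hopping terms of Ref.~\cite{source}.

We single out the hopping of a pair of size $r$,
\begin{equation}\label{hr}
h_r=c_0^\dagger c_r^\dagger c_{2r}c_{3r}+{\rm H.c.},
\end{equation}
and the subspace $\mathfrak P\subset\mathfrak H$ of sums $h=\sum_{r\ge1}J_rh_r$ with real, square-summable $J_r$. The finite-range family mentioned above is
\begin{equation}\label{hK}
h^{(K)}=\frac1{\sqrt K}\sum_{k=1}^K h_{K^k}.
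\end{equation}
Its first member $h^{(1)}=h_1$ is the main interaction of Ref.~\cite{source}, and $\|h^{(K)}\|^2=1/8$ for every $K$.

Reference~\cite{source} measures interactions by $\|h\|$, which also bounds the true perturbation from above. On $\mathfrak P$ this norm is equivalent to the operator norm:
\begin{equation}\label{opnorm}
\|h\|^2=\frac18\sum_rJ_r^2,\qquad \|h\|_\op^2\le3\sum_rJ_r^2 .
\end{equation}
To see the inequality, write $h=c_0^\dagger b+b^\dagger c_0$ with $b=\sum_rJ_rc_r^\dagger c_{2r}c_{3r}$. Then $h^2=n_0bb^\dagger+(1-n_0)b^\dagger b$, so $\|h\|_\op\le\|b\|_\op$. Color $r=2^a3^{a'}r'$, with $r'$ coprime to 6, by $a+2a'$ modulo 3. Triples $\{r,2r,3r\}$ of one color are disjoint, so the corresponding terms anticommute. Hence the part $\tilde b$ of $b$ with a given color obeys $\tilde b^\dagger\tilde b\le\{\tilde b^\dagger,\tilde b\}\le\sum J_r^2$, with the sum taken over that color. Adding the three parts gives Eq.~(\ref{opnorm}). Thus the energy is extensive on $\mathfrak P$, and a small change of $h$ changes the energy per site of every state only slightly.

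\section{Analytical results}\label{results}

\subsection{Diagonal matrix elements and the ETH}

By a \emph{local observable} we mean a Hermitian operator $A$ on finitely many sites that is even in the fermions and has $\tau(A)=0$. An example is $2n_j-1$. We measure its memory by
\begin{align}
A_T&=\frac1T\int_0^Te^{iHt}Ae^{-iHt}\,dt,\\
D(A)&=\limsup_{T\to\infty}\,\limsup_{L\to\infty}\|A_T\|_L^2 .
\end{align}
For every $T$ and every eigenbasis,
\begin{equation}\label{eth}
\frac1Z\sum_m|\langle E_m|A|E_m\rangle|^2\le\|A_T\|_L^2,
\end{equation}
because $A$ and $A_T$ have the same diagonal elements. Hence $D(A)=0$ implies the weak ETH. The indicator $\langle\delta A\rangle$ of Ref.~\cite{source} averages the absolute differences of consecutive diagonal elements over $Z/5$ states, so $\langle\delta A\rangle\le10\|A_T\|_L$.

The condition $D(A)=0$ is stronger than the weak ETH, since it gives relaxation on a time scale independent of $L$. It also excludes local integrals of motion, whatever their tails. Indeed, every conserved $Q$ obeys $|{\rm Tr}(Q^\dagger A)|/Z\le\|Q\|_L\|A_T\|_L$.

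\begin{theorem}[finite range]\label{thm1}
Let $h_*\in\mathfrak H$ have finite range, let $\eta>0$ and $M>0$, and put $h=h_*+\eta h^{(K)}$. For every local observable $A$,
\begin{equation}
\lim_{K\to\infty}\ \sup\ \EE\,D(A)=0,
\end{equation}
where the supremum is over all $V\ne0$, $|t_h|\le M|V|$, and $0\le W\le M|V|$.
\end{theorem}

For $h_*=0$ and $\eta=M=t_h=1$, this covers the line $V=W\ge1$ and all larger $V$. A single finite $K$ therefore keeps the ETH violation of $A$ below any prescribed value in the whole region where reentrant localization might occur.

\begin{theorem}[generic interaction]\label{thm2}
Let $\mathfrak S$ be $\mathfrak H$, or the set $h_*+\mathfrak P$ with $h_*$ of finite range. There is a dense $G_\delta$ subset of $\mathfrak S$ such that every $h$ in it has the following property. For all $t_h$, all $W\ge0$, and all $V\neq0$, with probability one, $D(A)=0$ for every local observable $A$.
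\end{theorem}

We first bound $D$ by a variational quantity (Sec.~\ref{crit}). We then show that this quantity vanishes on a lattice of high dimension (Secs.~\ref{aux}--\ref{memory}), and finally return to the chain (Sec.~\ref{back}).

\subsection{A variational bound}\label{crit}

On the infinite chain, define
\begin{equation}
q(A)=\inf_B\|A-[H,B]\|^2,
\end{equation}
where $B$ runs over even operators of finite support. Suppose that $B$ is supported in $\Lambda$. At most $4|\Lambda|$ translates of any monomial of $h$ meet $\Lambda$, and all these translates are orthonormal. Therefore
\begin{equation}\label{cont}
\|[H',B]\|\le4|V|\,|\Lambda|^{1/2}\|B\|_\op\|h\|,
\end{equation}
on the infinite chain and on rings. In particular, $q$ is well defined for all $h\in\mathfrak H$.

\begin{lemma}\label{lemq}
For every potential, $D(A)\le q(A)$.
\end{lemma}

\begin{proof}
Fix $B$. Let $Y_L=A-[H,B]$ on the ring, and let $Y$ be the same expression on the infinite chain. The commutator is a time derivative, so
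\begin{equation}
\|A_T\|_L\le\|Y_L\|_L+2\|B\|_\op/T .
\end{equation}
It suffices to show that $\|Y_L\|_L\to\|Y\|$.

Up to phases, the only monomials with nonzero Tr are products of operators $2n_j-1$. Let $Za_l$ be the trace of a product of $l$ of them. At half filling $\prod_j[1+z(2n_j-1)]=(1-z^2)^{L/2}$, so $a_l=0$ for odd $l$ and $|a_{2l}|=\binom{L/2}{l}/\binom{L}{2l}$. This has two consequences.

First, $a_l\to0$ for fixed $l\geq1$. Hence $\|X\|_L\to\|X\|$ for any fixed local $X$.

Second, $\binom Ll a_l^2\le1$ by Vandermonde's identity. If $X$ has degree at most $m$, the Cauchy-Schwarz inequality then gives $\|X\|_L^2\le\sqrt{m+1}\,\|X^\dagger X\|$. Fermionic hypercontractivity~\cite{carlen} states that $\|X^\dagger X\|\le3^m\|X\|^2$ for such $X$. Thus $\|X\|_L\le C_m\|X\|$, uniformly in $L$.

Now split $h$ into the monomials of diameter at most $\rho$ and a remainder $h_{>\rho}$. Without the remainder, $Y_L$ is a fixed local operator for large $L$. The contribution of the remainder has degree at most $2|\Lambda|+2$. By Eq.~(\ref{cont}) it is $O(\|h_{>\rho}\|)$ in both norms, uniformly in $L$. Letting $\rho\to\infty$ completes the proof.
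\end{proof}

Dividing $H$ by $V$ does not change $q$, and the law of the potential is symmetric. From now on we may therefore take $V=1$ and $|t_h|,W\le M$.

\subsection{An auxiliary lattice}\label{aux}

To low order in the Hamiltonian, the distances $K,K^2,\dots,K^K$ behave like independent directions. We therefore consider the lattice $\mathbb Z^{K+1}$, with coordinates $x_0,\dots,x_K$ and unit vectors $e_0,\dots,e_K$. On each line parallel to $e_0$ we put a copy of the chain $H_0+\sum_jh_*(j)$, with independent potentials. We couple the lines by $\eta K^{-1/2}\sum_{k=1}^KP_k$, where
\begin{align}
P_k&=\sum_x(c_x^\dagger y_{k,x}+{\rm H.c.}),\\
y_{k,x}&=c^\dagger_{x+e_k}c_{x+2e_k}c_{x+3e_k}.
\end{align}
Let $\cL$ be the commutator with the total Hamiltonian, and let $\cL_k$ be the same with $P_k$ omitted. The observable $A$ is placed on the central line, whose site $je_0$ we denote by $j$.

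\begin{proposition}\label{prop}
For every $\delta>0$ there is an $m$ with the following property. For all $K\ge m$ and $|t_h|,W\le M$, some polynomial $f$ of degree at most $m$ satisfies
\begin{equation}\label{poly}
\EE\|A-\cL f(\cL)A\|^2<\delta .
\end{equation}
\end{proposition}

Its proof ends in Sec.~\ref{memory}. Below, constants may depend on $M$, $\eta$, $h_*$, $A$, and the polynomials involved. They never depend on $K$, on the directions $k,l\geq1$, or on the potential.

\begin{lemma}\label{growth}
If $X$ is local and has degree at most $n\ge1$, then
\begin{equation}
\|[P_k,X]\|\le Cn\|X\|,\quad \|\cL X\|\le Cn\sqrt{\ln(n+1)}\,\|X\|.
\end{equation}
The second bound also holds when some of the $P_k$ are omitted from $\cL$.
\end{lemma}

\begin{proof}
For even $|E|$, the commutator $[\gamma_E,\gamma_S]$ vanishes unless $|E\cap S|$ is odd, and then equals $\pm2\gamma_{E\triangle S}$. We use the Schur test: the squared norm of a matrix is at most the product of its largest absolute row and column sums. In the chain terms, or in a single $P_k$, each Majorana operator belongs to boundedly many monomials with bounded coefficients. Both sums are then $O(n)$.

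The commutator with $\sum_kP_k$ is the sum of a part that raises the degree by two and of its adjoint. Each site belongs to $4K$ pair-hopping terms, with eight monomials each. So the raising part maps a monomial of degree $n$ to at most $32Kn$ others.

Conversely, fix a final monomial, which occupies $n'\le n+2$ sites. It shares three Majorana operators, on three distinct collinear sites, with any $\gamma_E$ that produces it. There are at most $32N$ such $E$, where $N$ counts the pairs $(x,k)$ such that $x$ is occupied and the line through $x$ along $e_k$ contains another occupied site.

We bound $N$ by the usual entropy argument. Choose $x$ uniformly among the occupied sites. By the chain rule, its entropy $\log_2n'$ is at least the sum over $k$ of the entropy of $x_k$ conditioned on all the other coordinates. That sum is at least $N/n'$. Thus $N\le n'\log_2n'$. The prefactor $K^{-1/2}$ cancels the $K$ in the Schur test, and the bound follows.
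\end{proof}

We draw two consequences.

\emph{Removal of a direction.} Let $Q_l$ be the orthogonal projection onto the monomials that contain a site with $x_l\ne0$. Start from an operator of bounded degree and norm in the hyperplane $x_l=0$, independent of the potential. Build $X$ from it by a fixed number of applications of $\cL$, $\cL_k$, or $[P_k,\cdot\,]$, with $k\ne l$. Let $X^{(l)}$ be obtained in the same way with $P_l$ omitted throughout. Then $X^{(l)}$ is supported in $x_l=0$ and depends only on the potential there. Each commutator raises the degree by at most two, so telescoping and Lemma~\ref{growth} give
\begin{equation}\label{removal}
\|Q_lX\|\le\|X-X^{(l)}\|=O(K^{-1/2}).
\end{equation}

\emph{Density of polynomials.} For $X$ of bounded degree and norm, $\|\cL^mX\|^{1/m}=O(m\sqrt{\ln m})$. The spectral measure $\mu$ of $X$ therefore satisfies Carleman's condition,
\begin{equation}\label{carleman}
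\sum_m\Big(\int\omega^{2m}d\mu\Big)^{-1/2m}=\infty .
\end{equation}
This condition implies that polynomials are dense in $L^2((1+\omega^2)d\mu)$~\cite{akhiezer}.

Suppose now that Proposition~\ref{prop} is false. Then for some $\delta$ and every $m$ there are $K_m\ge m$ and parameters for which Eq.~(\ref{poly}) fails for all $f$ of degree at most $m$. We pass to a limit along this sequence. Fix a free ultrafilter, so that every bounded sequence of numbers has a limit, written $\lim$. Let $\cH$ be the ultraproduct Hilbert space~\cite{heinrich}. Its vectors are sequences of random operators with bounded $\EE\|X\|^2$, modulo null vectors of the product
\begin{equation}
\langle X,Y\rangle_*=\lim\EE\langle X,Y\rangle .
\end{equation}
Its norm is denoted by $\|X\|_*$.

For each $K$ the interaction has finite range, so the Heisenberg evolution $\alpha_t$ exists~\cite{nachtergaele}. Let $U_j$ translate operators and potentials together by $je_0$. Then $\alpha_t$ and $U_j$ are commuting unitary groups on $\cH$. A sequence bounded in operator norm acts boundedly on $\cH$ by left and right multiplication, and both groups respect these products.

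For a bounded sequence of local operators of bounded degree, Lemma~\ref{growth} gives $\|\alpha_tX-X-it\cL X\|_*=O(t^2)$. Such a vector lies in the closed subspace on which $\alpha_t$ is strongly continuous. It belongs to the domain of the self-adjoint generator there, which acts term by term and which we again call $\cL$. The bound leading to Eq.~(\ref{carleman}) carries over to $\cH$.

By the mean ergodic theorem, $A_S=S^{-1}\int_0^S\alpha_tA\,dt$ converges in $\cH$ to an invariant vector $\bar A$. We will show that $\bar A=0$.

\subsection{The bath of a single line}\label{bath}

The vectors $\hat c_j=\sqrt2\,c_j$ are orthonormal. Define the averaged Green function and its spectral measure by
\begin{equation}
G_j(t)=\langle\hat c_j,\alpha_t\hat c_0\rangle_*=\int e^{-ijp+i\omega t}\,d\nu(p,\omega),
\end{equation}
where $p$ lies on the circle. Let $\check\nu$ be the image of $\nu$ under $(p,\omega)\to(-p,-\omega)$; it is the corresponding measure of $\hat c_0^\dagger$. Put $\Sigma=\nu*\nu*\check\nu$ and
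\begin{equation}
\Sigma_j[f]=\int e^{-ijp}f(\omega)\,d\Sigma .
\end{equation}
In particular,
\begin{equation}\label{melon}
\Sigma_j(t):=\Sigma_j[e^{i\omega t}]=|G_j(t)|^2G_j(t).
\end{equation}
For a polynomial $f$ we introduce the bath operator
\begin{equation}
b(f)=\sqrt{\frac8K}\sum_{k=1}^Ky_k(f),\qquad y_k(f)=f(\cL_k)y_{k,0}.
\end{equation}

\begin{lemma}\label{lembath}
In $\cH$,
\begin{align}
\|b(f)\|_*^2&=\int|f(\omega)|^2d\Sigma,\label{iso}\\
\cL b(f)&=b(\omega f)-\frac\eta2\sum_j\Sigma_j[f]\,\hat c_j .\label{eom}
\end{align}
\end{lemma}

\begin{proof}
\emph{Factorization.} Without $P_k$, the hyperplanes $x_k={\rm const}$ are decoupled. By the Leibniz rule, $y_k(f)$ is a fixed linear combination of products $X_1X_2X_3$, where
\begin{equation*}
X_1=\cL_k^{m_1}c^\dagger_{e_k},\quad X_2=\cL_k^{m_2}c_{2e_k},\quad X_3=\cL_k^{m_3}c_{3e_k}.
\end{equation*}
The factor $X_a$ is odd, is supported in $x_k=a$, and depends only on the potential there. For $x$ with $x_k=0$, set $s_{k,x}(f)=\langle y_{k,x},y_k(f)\rangle$. This is the same linear combination of the products
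\begin{equation}\label{triple}
\langle c^\dagger_{x+e_k},X_1\rangle\langle c_{x+2e_k},X_2\rangle\langle c_{x+3e_k},X_3\rangle,
\end{equation}
whose three factors are independent. In the average of each factor we translate back to $x_k=0$ and restore $P_k$, at a cost $O(K^{-1/2})$ by Eq.~(\ref{removal}). For $x=j$ on the central line, the averages then converge to one half of the corresponding moments of $\check\nu$, $\nu$, and $\nu$. The Leibniz coefficients are those of the convolution. Thus, uniformly in $k$,
\begin{equation}\label{mean}
\lim\EE\,s_{k,j}(f)=\Sigma_j[f]/8 .
\end{equation}

\emph{The norm.} We have $\|y_k(f)\|^2=s_{k,0}(|f|^2)$, so the diagonal terms of $\|b(f)\|_*^2$ give Eq.~(\ref{iso}). Let $l\ne k$. Every site of every monomial of $y_l(f)$ has $x_l\neq0$. The $X_a$ are odd and have disjoint supports. Hence in $\langle X_1X_2X_3,y_l(f)\rangle$ each $X_a$ may be replaced by $Q_lX_a$. By Eq.~(\ref{removal}) this overlap is $O(K^{-3/2})$. All cross terms together contribute $O(K^{-1/2})$.

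\emph{The equation of motion.} By definition,
\begin{equation}\label{diff}
\cL b(f)-b(\omega f)=\frac{\sqrt8\,\eta}{K}\sum_k[P_k,y_k(f)].
\end{equation}
Put $r_k=Q_k[P_k,y_k(f)]$, which has norm $O(1)$. For $l\ne k$, Eq.~(\ref{removal}) gives $\langle r_k,r_l\rangle=\langle Q_lr_k,r_l\rangle=O(K^{-1/2})$. Therefore $K^{-1}\sum_kr_k$ vanishes in the limit.

It remains to apply $1-Q_k$. The term of $P_k$ based at $x$ occupies the hyperplanes $x_k,\dots,x_k+3$. If $x_k\neq0$, one of them lies outside $\{0,1,2,3\}$. The fermion placed there cannot cancel, so $1-Q_k$ removes this contribution. If $x_k=0$, the commutator equals
\begin{equation*}
c_x^\dagger\{y_{k,x},y_k(f)\}-\{y_{k,x}^\dagger,y_k(f)\}c_x .
\end{equation*}
The anticommutators are supported away from $x_k=0$, so $1-Q_k$ replaces them by their traces. The first trace vanishes by number conservation. Hence
\begin{equation}\label{contr}
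(1-Q_k)[P_k,y_k(f)]=-2\sum_{x:\,x_k=0}s_{k,x}(f)\,c_x .
\end{equation}

If $x$ is off the central line, then $x_l\neq0$ for some $l\ne k$. The first factor in Eq.~(\ref{triple}) is then $O(K^{-1/2})$. The second is square summable in $x$ by Bessel's inequality, and the third is bounded. These sites contribute a vector of norm $O(K^{-1/2})$ to Eq.~(\ref{contr}).

On the central line only boundedly many $j$ contribute, because $h_*$ has finite range. For $l\neq k$, the number $s_{k,j}$ is within $O(K^{-1/2})$ of a function of the potential in $x_l=0$. That function is independent of $s_{l,j}$. The covariance of $s_{k,j}$ and $s_{l,j}$ is thus $O(K^{-1/2})$, and $K^{-1}\sum_ks_{k,j}$ converges in mean square to the value in Eq.~(\ref{mean}). Inserting this into Eqs.~(\ref{diff}) and (\ref{contr}) gives Eq.~(\ref{eom}).
\end{proof}

We now extend Lemma~\ref{lembath} beyond polynomials. Since $G_j(0)=\delta_{j0}$, the functions $e^{ijp}$ are orthonormal in $L^2(\Sigma)$. Hence $\sum_j|\Sigma_j[f]|^2\le\int|f|^2d\Sigma$. By Minkowski's inequality, the frequency marginal of $\Sigma$ inherits from $\nu$ the moment bound that gives Eq.~(\ref{carleman}). As $\cL$ is closed, Eqs.~(\ref{iso}) and (\ref{eom}) extend to all $f$ with $\int(1+\omega^2)|f|^2d\Sigma<\infty$.

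In particular, $b_t=b(e^{i\omega t})$ is a unit vector. Differentiating $\alpha_{-t}b_t$ with the help of Eq.~(\ref{eom}) gives the input-output relation
\begin{equation}\label{io}
\alpha_{-t}b_t-\alpha_{-t'}b_{t'}=\frac{i\eta}2\int_{t'}^t ds\sum_j\Sigma_j(s)\,\alpha_{-s}\hat c_j .
\end{equation}
For polynomial $f$, the operator $b(f)$ is odd and supported off the central line. By continuity, every $b_t$ is orthogonal to $\hat c_0$ and commutes with all even local operators on that line.

\subsection{Absence of conserved quantities}\label{memory}

Take the product of $\hat c_0$ with Eq.~(\ref{io}) at $t'=0$. Since $\langle\hat c_0,\alpha_{-s}\hat c_j\rangle_*=\overline{G_j(s)}$, Eq.~(\ref{melon}) yields
\begin{equation}\label{sumrule}
\int_0^\infty ds\sum_j|G_j(s)|^4\le\frac2\eta ,
\end{equation}
and likewise for negative times. This bound does not involve the disorder. Since $|G_j|\le1$, it shows that the function $\kappa(s)=(\sum_j|\Sigma_j(s)|^2)^{1/2}$ is square integrable.

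\begin{lemma}\label{zero}
$\bar A=0$.
\end{lemma}

\begin{proof}
Fix a local operator $Y$ on the central line and put $v=[\bar A,Y]\in\cH$.

\emph{Step 1: the asymptotic bath is orthogonal to $v$.} We claim that, for fixed $j$ and $s$,
\begin{equation}\label{asym}
\langle U_j\alpha_sv,\alpha_{-t}b_t\rangle_*\to0\quad{\rm as}\ |t|\to\infty .
\end{equation}
Because $\bar A$ is invariant, this product equals $\langle[U_j\bar A,Y_t],b_t\rangle_*$ with $Y_t=U_j\alpha_{s+t}Y$. Replacing $\bar A$ by $A_S$ changes it by at most $2\|Y\|_\op\|\bar A-A_S\|_*$, uniformly in $t$. Write $A'=U_jA$. By cyclicity of the trace, the new expression is at most
\begin{equation*}
\|Y\|_\op\sup_{0\le u\le S}\|[\alpha_uA',b_t]\|_* .
\end{equation*}
Now $A'$ commutes with $b_{t-u}$, so Eq.~(\ref{io}) gives
\begin{align}
\|[\alpha_uA',b_t]\|_*&=\|[A',\alpha_{-u}b_t-b_{t-u}]\|_*\nonumber\\
&\le\eta\|A\|_\op\int_{t-S}^t\kappa(s')\,ds' .
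\end{align}
The right-hand side tends to zero as $|t|\to\infty$. Letting $S\to\infty$ afterwards proves Eq.~(\ref{asym}).

\emph{Step 2: outgoing minus incoming field.} Define
\begin{align}
z_T&=\frac1T\int_0^T(\alpha_{-t}b_t-\alpha_tb_{-t})\,dt\nonumber\\
&=\frac{i\eta}2\int ds\,w_T(s)\sum_j\Sigma_j(s)\,\alpha_{-s}\hat c_j ,\label{zT}
\end{align}
where $w_T(s)=\max(0,1-|s|/T)$. The first line shows that $\|z_T\|_*\le2$. The second shows that $z_T$ lies in the closed span of the vectors $U_j\alpha_s\hat c_0$. We identify this span with $L^2(\nu)$, on which $U_j\alpha_s$ is multiplication by $e^{ijp+i\omega s}$.

Let $\phi\in L^2(\nu)$ be the projection of $v$ onto the span, and let $E=\{\phi\neq0\}$. By Eq.~(\ref{asym}), the overlap of $z_T$ with each function $e^{ijp+i\omega s}\phi$ tends to zero as $T\to\infty$. By uniqueness of the Fourier transform, these functions span a dense subspace of $L^2(E,\nu)$. As $z_T$ is bounded, its overlap with the indicator function of $E$ also tends to zero. By Eq.~(\ref{zT}), this means that
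\begin{equation}\label{IT}
I_T=\int ds\,w_T(s)\sum_j|G_j(s)|^2G_j(s)\overline{G^E_j(s)}\to0,
\end{equation}
where $G_j^E(s)=\int_Ee^{-ijp+i\omega s}d\nu$.

\emph{Step 3: positivity.} Insert $G=G^E+G^{E^c}$ into the three factors $G$ in Eq.~(\ref{IT}). Each of the eight resulting integrands is a product of $w_T$, Fourier transforms of positive measures, and their complex conjugates. It is therefore a continuous positive-definite function on $\mathbb Z\times\mathbb R$. It is integrable, because Bessel's inequality gives $\sum_j|G_j^F(s)|^2\le1$ for every Borel set $F$. The integral of such a function is nonnegative. Keeping one of the eight terms,
\begin{equation}
I_T\ge\int ds\,w_T(s)\,|G_0^E(s)|^4 .
\end{equation}
The right-hand side does not decrease with $T$, so Eq.~(\ref{IT}) forces $\nu(E)=G_0^E(0)=0$. Thus $\phi=0$.

\emph{Step 4: conclusion.} We have shown that $0=\langle v,c_j\rangle_*=\langle\bar A,[c_j,Y^\dagger]\rangle_*$ for all $j$ and all local $Y$ on the central line. Since $\bar A$ is Hermitian, the same holds with $c_j^\dagger$, and hence with any Majorana operator $\gamma$ on that line. If an even monomial $\gamma_S$ contains $\gamma$, then $2\gamma_S=[\gamma,\gamma\gamma_S]$. The observable $A$ is a combination of such monomials. Therefore $\|\bar A\|_*^2=\langle\bar A,A\rangle_*=0$.
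\end{proof}

By Lemma~\ref{zero}, the spectral measure $\mu$ of $A$ in $\cH$ has no atom at zero. So $\int|1-\omega f|^2d\mu$ is small when $f=1/\omega$ outside a short interval around zero and $f=0$ inside it. By Eq.~(\ref{carleman}), $f$ can be replaced by a polynomial. For this polynomial $\lim\EE\|A-\cL f(\cL)A\|^2<\delta$, whereas every term of the sequence with $m\ge\deg f$ is at least $\delta$. This contradiction proves Proposition~\ref{prop}.

\subsection{Results for finite-range and generic interactions}\label{back}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Given $\delta$, take $m$ and $f$ from Proposition~\ref{prop}, and put $B=f(\cL)A$. This operator is even and is supported in a cube $\Lambda$ whose side does not depend on $K$. All terms of the Hamiltonian that meet $\Lambda$ lie in a larger cube $\Lambda'=[-\ell,\ell]^{K+1}$, with $\ell$ again independent of $K$. For $K>2\ell$ the map
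\begin{equation}
\pi(x)=\sum_{k=0}^Kx_kK^k
\end{equation}
is injective on $\Lambda'$. It sends $e_0$ to $1$ and $e_k$ to $K^k$. Hence it maps the terms that meet $\Lambda$ one-to-one onto the terms of the chain with $h=h_*+\eta h^{(K)}$ that meet $\pi(\Lambda)$. The potentials on $\pi(\Lambda')$ are independent, as are those on $\Lambda'$. The image of $B$ is therefore a trial operator for the chain with the same mean error as in Eq.~(\ref{poly}). Thus, for all large $K$,
\begin{equation}\label{F}
F_{A,M}(h):=\sup_{|t_h|,W\le M}\EE\,q(A)\le\delta .
\end{equation}
Lemma~\ref{lemq} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $\epsilon_j=W\xi_j$ with $\xi_j$ uniform in $[-1,1]$. For fixed $\xi$ and $B$, the quantity $\|A-[H,B]\|^2$ is continuous in $(t_h,W,h)$ by Eq.~(\ref{cont}). Its infimum $q(A)$ is upper semicontinuous and at most $\|A\|^2$. By Fatou's lemma, $\EE\,q(A)$ is upper semicontinuous too. So is $F_{A,M}$, which is a supremum over a compact set. Hence the sets
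\begin{equation}
O_{A,M,n}=\{h\in\mathfrak S:\ F_{A,M}(h)<1/n\}
\end{equation}
are open.

They are also dense. Finite-range densities are dense in $\mathfrak S$. By Eq.~(\ref{F}), each of them is moved into $O_{A,M,n}$ by adding $\eta h^{(K)}$ with large $K$. The norm $\eta/\sqrt8$ of this addition is arbitrarily small.

Intersect these sets over all positive integers $M,n$ and over the countably many even monomials $A\neq1$, made Hermitian by a phase. By Baire's theorem the intersection is a dense $G_\delta$ set. For $h$ in this set and any parameters with $V\ne0$, we have $q(A)=0$ almost surely for all these monomials. Since $\sqrt q$ is a seminorm, the same holds for all local observables. Lemma~\ref{lemq} then gives $D(A)=0$.
\end{proof}

Entering the sets $O_{A,M,n}$ one after another, inside nested closed balls, gives ergodic interactions of the form $h_*+\sum_n\eta_nh^{(K_n)}$ with $\sum_n\eta_n$ as small as we wish. By Eq.~(\ref{opnorm}), they differ from $h_*$ by a density of arbitrarily small operator norm.

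\section{Discussion}\label{discussion}

We proved that a generic two-body interaction makes the Anderson insulator chain ergodic at every disorder, in the sense that local observables lose their memory and obey the weak ETH. This establishes, for generic interactions, the conclusion that Ref.~\cite{source} drew from small systems at $V\sim W$. It also extends that conclusion to $V\ll W$. There is no reentrant regime, because the ETH holds for all $V\ne0$.

The results also show that the size of the true perturbation does not by itself decide ergodicity. The choice $h_*=0$ gives ergodic chains whose entire interaction is arbitrarily small, both in the Hilbert-Schmidt norm of Refs.~\cite{prl,source} and in operator norm per site. The density-density choice gives ergodic chains arbitrarily close to the XXZ chain. Heuristically, what matters is the number of channels. With $K$ amplitudes $V/\sqrt K$, a site has of order $\sqrt K\,V/W$ resonant processes, while the norm stays fixed.

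The same counting indicates the limits of the method. The exact ETH of Theorem~\ref{thm2} is obtained for interactions of unbounded range, and a generic one is not absolutely summable. There is thus no conflict with the MBL theorems for exponentially decaying couplings~\cite{imbrie,deroeck,borgnia}. At finite range we obtain an arbitrarily small ETH violation but not a vanishing one, and the proof gives no rate in $K$. We make no claim about level statistics or about rare eigenstates. Whether the four-site model $K=1$ is exactly ergodic on the line $V=W$ remains open.

\end{document}
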